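\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}
\usepackage{tikz-cd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cB{\mathscr{B}}
\newcommand\cC{\mathscr{C}}
\newcommand\cG{\mathscr{G}}
\newcommand\cN{\mathscr{N}}
\newcommand\cO{\mathscr{O}}
\renewcommand\AA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\newcommand\GL{\mathrm{GL}}
\newcommand\rR{\mathrm{R}}
\newcommand\pf{^{\mathrm{pf}}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\gal{\operatorname{Gal}}
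\newcommand\aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\spe{\operatorname{sp}}
\newcommand\rH{\operatorname{H}}
\newcommand{\mmu}{\boldsymbol{\mu}}

\begin{document}

\title[Specialization on wild algebraic stacks]{Specialization of rational points and $\rR$-equivalence\\on wild algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic valuative criterion of Bresciani and Vistoli, and their Lang--Nishimura theorem, fail for stacks that are not tame. We show that, as far as rational points are concerned, inseparability is the only obstruction. On any proper stack, and on any semistable quotient stack of geometric invariant theory, points specialize along an arbitrary valuation to the perfect closure of the residue field. The specialization is not unique, but we prove that it induces a canonical map on $\rR$-equivalence classes. It follows that over a perfect field the set of $\rR$-equivalence classes is a birational invariant of smooth stacks of this kind, and that a finite group with a generic extension over $\QQ$ has an $\rR$-trivial classifying stack over every field.
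\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be a DVR with fraction field $K$ and residue field $k$, and let $X$ be a proper scheme over $\cO$. By the valuative criterion a $K$-point of $X$ extends to $\cO$, and so it can be reduced to a $k$-point. Two points that are joined by a chain of rational curves, that is, two $\rR$-equivalent points, have $\rR$-equivalent reductions \cite{kollar, madore}. Thus there is a commutative diagram
\[
\begin{tikzcd}
X(K) \rar\dar & X(k)\dar\\
X(K)/\rR \rar & X(k)/\rR\,.
\end{tikzcd}
\]
The upper arrow gives the Lang--Nishimura theorem. The lower one is related to a finer statement: the set $X(k)/\rR$ is a birational invariant of smooth proper varieties. For this see \cite{ct-sansuc} in characteristic~$0$, and \cite{kahn-sujatha}, with its appendices by Colliot-Th\'el\`ene and Gabber, in general.

When $X$ is an algebraic stack the upper arrow does not exist, since a $K$-point extends only after enlarging $\cO$, and this may enlarge $k$. Bresciani and Vistoli \cite{bv} proved that if $X$ is proper and tame the point extends to a root stack of $\spec\cO$, so that $X(k)$ is not empty, and they deduced a Lang--Nishimura theorem for tame stacks. This has become a basic tool in the study of fields of moduli \cite{bv-moduli}. Bejleri, Inchiostro and Satriano \cite{bis} extended both results to stacks with a good moduli space, and treated gerbes for reductive groups when the residue characteristic does not divide the order of the Weyl group. They describe the latter as a first step towards adequate moduli spaces, which is what geometric invariant theory produces in positive and mixed characteristic. Some hypothesis is needed: \cite{bv} contains proper Deligne--Mumford stacks with a $K$-point and no $k$-point.

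In these counterexamples $k$ is imperfect. In this paper we show that, once $k$ is replaced by its perfect closure $k\pf$, no tameness assumption is necessary, and that the lower arrow of the diagram exists even though the upper one does not. We work with valuations of any rank, and with a class of stacks that we call \emph{almost proper}. It contains all proper stacks, the semistable quotient stacks for reductive groups in any characteristic, all gerbes for reductive groups, and the stacks with affine diagonal and a proper good moduli space.

Our valuative criterion, Theorem~\ref{thm:valuative}, says that a point of an almost proper stack becomes integral after a finite extension whose residue extension is purely inseparable. Its reduction depends on the extension. The main result, Theorem~\ref{thm:specialization}, is that these reductions define a canonical map
\[
X(K)/\rR \longrightarrow X(k\pf)/\rR\,,
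\]
compatible with extensions of valued fields and with composition of valuations. As far as we know this is new for stacks already in characteristic~$0$, where $k\pf = k$. In the wild case one cannot follow a rational curve through a degeneration by means of Abhyankar's lemma. We prove instead that the $\rR$-equivalence class of the reduction is a locally constant function of the valuation, and conclude by connectedness. No resolution of singularities is used.

From this we obtain a functorial Lang--Nishimura theorem, Theorem~\ref{thm:LN}, and the birational invariance of $X(k)/\rR$ for smooth almost proper stacks over a perfect field. For classifying stacks of finite groups the perfect closure plays no role, so we get a specialization map for arbitrarily ramified Galois extensions of any valued field; $\rR$-equivalence of Galois extensions was studied by Gille \cite{gille} and Moret-Bailly \cite{moret-bailly}. In particular, if Noether's problem for $G$ has a positive answer over $\QQ$, then all $G$-torsors over any field are $\rR$-equivalent, also in the characteristics dividing the order of $G$ (Corollary~\ref{cor:noether}). We do not know whether the existence of a generic extension itself specializes. Let us also stress that for tame stacks and imperfect residue fields the results of \cite{bv, bis} are not consequences of ours.

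\section{Notations and conventions}

Algebraic stacks are as in \cite{lmb}; their diagonals are separated and of finite type. We fix a locally noetherian scheme $S$. All rings, fields and valuation rings come with a morphism from their spectrum to $S$, and $X(A)$ is the groupoid of $S$-morphisms $\spec A \to X$.

A point of an algebraic stack with values in a field lifts to some smooth affine chart \cite[Th\'eor\`eme~6.3]{lmb}. Together with Hensel's lemma, this has two consequences for a henselian local ring $A$. A residue point of a smooth stack over $A$ lifts to $A$, and an $A$-point of any algebraic stack lifts to a smooth affine chart.

If $K$ is a valued field we write $\cO_{K}$ for its valuation ring, $\Gamma_{K}$ for its value group, and $v$ for the valuation. An \emph{extension} of $\xi \in X(K)$ is an object $x \in X(\cO_{K})$ with an isomorphism $x_{K} \simeq \xi$; its restriction to the residue field is its \emph{reduction}. For ramification theory we refer to \cite[Chapter~5]{engler-prestel}.

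Let $k$ be a field. Two objects of $X(k)$ are \emph{directly $\rR$-equivalent} if they are isomorphic to the fibers at two rational points of a morphism $U \to X$, with $U$ open in $\PP^{1}_{k}$. We denote by $X(k)/\rR$ the quotient by the equivalence relation that this generates.

\begin{definition}\label{def:almost}
An algebraic stack $X$ of finite type over $S$ is \emph{almost proper} if one of the following holds.
\begin{enumerate}[\upshape (a)]
\item $X$ is proper over $S$.
\item There is a universally closed morphism $X \to M$, with $M$ an algebraic space proper over $S$, such that \'etale locally on $M$ we have $X \simeq [Z/\GL_{n}]$ with $Z$ affine over $M$.
\end{enumerate}
\end{definition}

In both cases $X \to S$ is universally closed, and its diagonal is either proper or affine.

Suppose that a reductive group scheme $G$ acts on a projective $S$-scheme $W$ with a linearized ample sheaf. Then $[W^{\mathrm{ss}}/G]$ satisfies (b). Indeed, the map to the quotient is an adequate moduli space, hence is universally closed, and \'etale locally $G$ embeds in $\GL_{n}$ with affine quotient \cite[\S\S 5, 6, 9]{alper}. For the same reason a gerbe over $S$ with reductive automorphism groups satisfies (b). So does a stack with affine diagonal and a proper good moduli space, by \cite[Theorem~6.1]{ahr}.

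\begin{lemma}\label{lem:presentation}
In case \textup{(b)}, let $T \to M$ be a morphism from a henselian local scheme. Then $X \times_{M} T \simeq [Z/\GL_{n}]$, with $Z$ affine and of finite type over $T$.
\end{lemma}

\begin{proof}
There is a finite \'etale Galois cover $T' \to T$, of degree $d$ say, and a vector bundle $E$ on $X_{T'}$ that defines an affine morphism $X_{T'} \to \cB\GL_{r}$. The pushforward of $E$ to $X_{T}$ defines a morphism $X_{T} \to \cB\GL_{rd}$, which over $T'$ factors through $(\cB\GL_{r})^{d}$. The morphism $X_{T'} \to (\cB\GL_{r})^{d}$ is affine, because one of its components is and $\cB\GL_{r}$ has affine diagonal. Since $\GL_{rd}/\GL_{r}^{d}$ is affine, we conclude that $X_{T} \to \cB\GL_{rd}$ is affine.
\end{proof}

\section{The valuative criterion}\label{sec:valuative}

We call a valued field $\Omega$ \emph{inertia-free} if it is perfect and henselian, and its absolute inertia group is trivial. Then for every finite Galois extension $\Omega_{1}/\Omega$ the morphism $\spec\cO_{\Omega_{1}} \to \spec\cO_{\Omega}$ is a torsor under the Galois group. In particular the residue field of $\Omega$ is perfect, and its value group is divisible. These fields will take the place of root stacks.

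\begin{theorem}\label{thm:valuative}
Let $X$ be an almost proper stack, $K$ a valued field, $\xi \in X(K)$. There exists a finite extension of valued fields $K'/K$, with purely inseparable residue extension, such that $\xi_{K'}$ extends to $\cO_{K'}$. If $K$ is inertia-free we can take $K' = K$.
\end{theorem}

\begin{corollary}
If $X(K) \neq \emptyset$ and $k$ is the residue field of $K$, then $X(k\pf) \neq \emptyset$. \qed
\end{corollary}

The perfect closure cannot be omitted, by \cite[Example~3.3]{bv}. Even when $k$ is perfect, roots of a uniformizer are not enough, and the reduction is far from unique.

\begin{example}
Let $k$ be perfect of characteristic $p$, let $K = k((t))$, and let $\xi$ be the $\ZZ/p$-torsor $y^{p} - y = 1/t$. It stays ramified over every $k((t^{1/n}))$. For $a \in k$, the equation $z^{p} - z = 1/t - a$ defines a totally ramified extension of $K$, over which $\xi$ becomes $y^{p} - y = a$. So every $\ZZ/p$-torsor over $k$ occurs as a reduction of $\xi$.
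\end{example}

The proof of the theorem needs some preparation. A \emph{complement} of a valued field $K$ with residue field $k$ is an inertia-free algebraic extension of $K$ with residue field $k\pf$. The following fact is known, see \cite{kpr}; we include the argument.

\begin{lemma}\label{lem:complement}
Every valued field has a complement.
\end{lemma}

\begin{proof}
We may assume that $K$ is perfect and henselian. By Zorn's lemma there is a closed subgroup $H \subseteq \gal_{K}$ that is minimal among those surjecting onto $\gal_{k}$; call $\Omega$ its fixed field. The group $\Gamma_{\Omega}$ is divisible, as otherwise a radical would give a proper extension of $\Omega$ with the same residue field. So the inertia group of $\Omega$ is trivial if $k$ has characteristic $0$, and is a pro-$p$-group if $k$ has characteristic $p$. In the second case $\operatorname{cd}_{p}\gal_{k} \leq 1$, hence $H \to \gal_{k}$ has a section \cite[I.3.4, II.2.2]{serre}. By minimality $H \simeq \gal_{k}$. Thus $\Omega$ is inertia-free, and its residue field is perfect and purely inseparable over $k$.
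\end{proof}

We will use two standard consequences of quantifier elimination for an algebraically closed, nontrivially valued field $K$ \cite[\S 2.1]{hhm}. The first is Robinson's theorem: a finite system of polynomial equations and inequalities between values, with coefficients in $K$, has a solution in $K$ if it has one in a valued extension. The second is that a definable subset of $\Gamma_{K}$ is a finite union of points and intervals, with endpoints in $\Gamma_{K} \cup \{\pm\infty\}$.

\begin{lemma}\label{lem:maximum}
Let $K$ be algebraically closed and nontrivially valued. Let $W \subseteq K^{N}$ be a nonempty set defined by finitely many polynomial conditions of the form $f = 0$ or $v(f) \geq 0$. If $f_{1}, \dots, f_{r}$ are polynomials and $\psi = \min_{i} v(f_{i})$ is bounded above on $W$ by an element of $\Gamma_{K}$, then $\psi$ has a maximum on $W$.
\end{lemma}

\begin{proof}
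The set $\psi(W)$ is definable, so it has a supremum $\gamma \in \Gamma_{K}$. Suppose that this is not attained. In a suitable ultrapower of $K$ there is a point $w$ of $W$ with $\psi(w) = \gamma - \epsilon$, where $\epsilon$ is positive and smaller than all positive elements of $\Gamma_{K}$. The convex subgroup generated by $\epsilon$ meets $\Gamma_{K}$ trivially. Dividing by it we get another valuation on the ultrapower, which still extends that of $K$. For this valuation $w$ satisfies the conditions defining $W$, and $\psi(w) = \gamma$. This contradicts Robinson's theorem.
\end{proof}

The next proposition produces an extension that is stable under the whole decomposition group, including wild inertia. In case (b) extensions form a convex set of lattices, a point of view used in \cite{gwz}. Singling out one of them by convexity is the idea behind the Bruhat--Tits fixed point theorem and Kempf's theorem \cite{kempf}. We use a lexicographic order instead of a metric, so that the rank of the valuation does not matter.

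\begin{proposition}\label{prop:stable}
Let $X$ be almost proper, $K$ a valued field, $\xi \in X(K)$. There exist a finite normal extension of valued fields $N/K$, with decomposition group $D \subseteq \aut(N/K)$, and a morphism
\[
[\spec\cO_{N}/D] \longrightarrow X
\]
whose restriction to $[\spec N/D]$ is the pullback of $\xi$.
\end{proposition}

\begin{proof}
We may assume that the valuation is nontrivial. Extend it to $\overline{K}$, and call $\overline{\cO}$ the valuation ring and $\overline{D}$ the decomposition group.

Since $X \to S$ is universally closed, $\xi$ extends over $\cO_{L}$ for some algebraically closed valued extension $L/\overline{K}$ \cite[Section 0CLV]{stacks}. Let $U \to X_{\overline{\cO}}$ be a smooth surjection with $U$ affine, and $U' \to U \times_{X_{\overline{\cO}}} \spec\overline{K}$ an \'etale surjection with $U'$ affine. The ring $\cO_{L}$ is strictly henselian, so there is a point of $U'(L)$ whose image in $U$ has integral coordinates. By Robinson's theorem there is such a point in $U'(\overline{K})$. Hence $\xi$ has an extension $x$ to $\overline{\cO}$.

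We claim that $x$ can be chosen so that, for every $\sigma \in \overline{D}$, the canonical isomorphism $\sigma^{*}\xi_{\overline{K}} \simeq \xi_{\overline{K}}$ extends to $\sigma^{*}x \simeq x$.

{\bf Case 1.} $X$ is proper. Any $x$ works, since the diagonal is proper.

{\bf Case 2.} $X$ satisfies (b). The image of $\xi$ in $M$ extends uniquely to $\cO_{K}$. By Lemma~\ref{lem:presentation} we can replace $X$ by a quotient $[Z/\GL_{n}]$ over the henselization of $\cO_{K}$. Then $\xi$ is given by a point $z$ of $Z$ over the henselization of $K$, which is fixed by $\overline{D}$. Extensions of $\xi$ to $\overline{\cO}$ correspond to lattices $\Lambda = g\overline{\cO}{}^{n}$, with $g \in \GL_{n}(\overline{K})$, such that $g^{-1}z \in Z(\overline{\cO})$. We need one that is fixed by $\overline{D}$.

Choose $c \in \overline{K}{}^{*}$ so that the set $\cC$ of such lattices for which $cg$ and $cg^{-1}$ have integral entries is not empty. Let $\psi_{j}(\Lambda)$ be the least value of a $j \times j$ minor of $g$; this depends only on $\Lambda$, and is at most $jv(c)$ on $\cC$. Applying Lemma~\ref{lem:maximum} $n$ times to the set of pairs $(g, g^{-1})$, we see that $\psi = (\psi_{1}, \dots, \psi_{n})$ has a lexicographic maximum $\gamma$ on $\cC$. Both $\cC$ and $\psi$ are invariant under $\overline{D}$, so it is enough to show that $\gamma$ is attained only once.

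Suppose that $\psi(\Lambda_{1}) = \psi(\Lambda_{2}) = \gamma$. By the theory of elementary divisors we can write $\Lambda_{1} = g\overline{\cO}{}^{n}$ and $\Lambda_{2} = gt^{2}\overline{\cO}{}^{n}$, with $t = \operatorname{diag}(t_{1}, \dots, t_{n})$. Set $\Lambda = gt\overline{\cO}{}^{n}$. The coordinate ring of $Z$ is spanned by eigenfunctions $f$ of the diagonal torus. For these, the value of $f(t^{-1}g^{-1}z)$ is the average of the values of $f(g^{-1}z)$ and $f(t^{-2}g^{-1}z)$. The same holds for the entries of $gt$ and of its inverse, so $\Lambda \in \cC$.

Gaussian elimination, taking at each step a pivot of least value, writes $gt$, up to permutations of rows and columns, as $u\operatorname{diag}(d_{1}, \dots, d_{n})u'$. Here $u$ and $u'$ are integral, lower and upper unitriangular respectively, and $v(d_{1}) \leq \dots \leq v(d_{n})$. Hence there is a chain $J_{1} \subset \dots \subset J_{n}$ of sets of columns, with $|J_{j}| = j$, such that $\psi_{j}(\Lambda)$ is the value of a minor of $gt$ with columns $J_{j}$. Put $\delta_{j} = \sum_{i \in J_{j}} v(t_{i})$. The corresponding minors of $g$ and $gt^{2}$ have values $\psi_{j}(\Lambda) \mp \delta_{j}$, so
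\[
\psi_{j}(\Lambda) \geq \gamma_{j} + |\delta_{j}| \qquad\text{for all } j.
\]
By maximality of $\gamma$ all the $\delta_{j}$ vanish. So the $t_{i}$ are units and $\Lambda_{1} = \Lambda_{2}$. This proves the claim.

Now $x$ comes from an extension $x_{N}$ of $\xi_{N}$, for some finite normal $N/K$. Each $\sigma \in D$ lifts to $\overline{D}$, so the canonical isomorphism between $\sigma^{*}x_{N}$ and $x_{N}$ over $N$ extends over $\overline{\cO}$. It extends over $\cO_{N} = \overline{\cO} \cap N$ because the diagonal is proper or affine. The cocycle condition holds over $N$, hence over $\cO_{N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuative}]
If $K$ is inertia-free, then $[\spec\cO_{N}/D] = \spec\cO_{K}$ in Proposition~\ref{prop:stable}. In general, $\xi$ extends over a complement of $K$, hence over a finite subextension.
\end{proof}

\section{Specialization of $\rR$-equivalence}

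Throughout this section $X$ is an almost proper stack. A valuation of a field extends uniquely to its perfect closure, and we use the same name for both.

\begin{theorem}\label{thm:specialization}
There is a unique way of attaching to each valued field $(K, v)$, with residue field $k$, a map
\[
\spe_{v}\colon X(K\pf)/\rR \longrightarrow X(k\pf)/\rR
\]
with the following two properties.
\begin{enumerate}[\upshape (1)]
\item If $x \in X(\cO_{K})$, then $\spe_{v}$ sends the class of $x_{K}$ to the class of $x_{k}$.
\item The maps $\spe_{v}$ commute with arbitrary extensions of valued fields.
\end{enumerate}
Moreover, if $u$ is the composite of $v$ with a valuation $w$ of $k$, then $\spe_{u} = \spe_{w} \circ \spe_{v}$.
\end{theorem}

We will first define $\spe_{v}$ on objects, and show at the end that it respects $\rR$-equivalence. The starting point is that the residual gerbe of the stack $[\spec\cO_{N}/D]$ has only one class. The argument for the wild part is the usual one for $p$-groups in characteristic $p$.

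\begin{lemma}\label{lem:gerbe}
Let $N/K$ be a finite normal extension of valued fields, with decomposition group $D$ and residue extension $l/k$. Consider the finite \'etale gerbe $\cG = [\spec l\pf/D]$ over $k\pf$. For every field $E \supseteq k\pf$, any two objects of $\cG(E)$ are directly $\rR$-equivalent.
\end{lemma}

\begin{proof}
Let $P \subseteq I \subseteq D$ be the wild inertia and inertia groups. If $k$ has characteristic $0$ then $P$ is trivial, and if it has characteristic $p$ then $P$ is a $p$-group. The quotient $I/P$ is $D$-equivariantly isomorphic to $\Hom(\Gamma_{N}/\Gamma_{K}, l^{*})$. So the automorphism group scheme $H$ of the first object is an extension
\[
1 \longrightarrow P' \longrightarrow H \longrightarrow \Delta \longrightarrow 1,
\]
with $P'$ a twisted form of $P$ and $\Delta = \prod_{i}\mmu_{m_{i}}$. We have $\cG_{E} = \cB H$, the first object is the trivial torsor, and the second is some $H$-torsor $y$.

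The $\Delta$-torsor induced by $y$ is given by elements $a_{i} \in E^{*}$. Let $U \subseteq \AA^{1}_{E}$ be the locus where the functions $1 + (a_{i} - 1)t$ are invertible, and let $Z = \{0, 1\} \subseteq U$. These functions define a $\Delta$-torsor on $U$. Over $Z$ it has a lifting to an $H$-torsor, trivial at $0$ and equal to $y$ at $1$. It suffices to extend this lifting to $U$, and we may assume that the characteristic is $p > 0$.

Using the Frattini series of $P'$, we lift in steps with commutative kernel killed by $p$. At each step the liftings form a gerbe banded by a $p$-torsion \'etale sheaf $\cN$ on $U$. An affine noetherian scheme of characteristic $p$ has $p$-cohomological dimension at most $1$ \cite[X, Th\'eor\`eme~5.1]{sga4}. Hence $\rH^{2}(U, \cN) = 0$, and a lifting exists. Also $\rH^{2}(U, j_{!}j^{*}\cN) = 0$, where $j$ is the inclusion of $U \smallsetminus Z$. So $\rH^{1}(U, \cN) \to \rH^{1}(Z, \cN)$ is surjective, and the lifting can be made to agree with the given one on $Z$.
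\end{proof}

\begin{lemma}\label{lem:local}
Let $K$ be a valued field with residue field $k$, and $\xi \in X(K)$. Write $\cO_{K}$ as a directed union of normal local subrings $A_{i}$, each dominated by $\cO_{K}$, with fraction field $K$ and residue field $k$. Then there exist $c \in X(k\pf)/\rR$ and an index $i$ with the following property.

Let $\Omega \supseteq K$ be an inertia-free valued field such that $\cO_{\Omega}$ dominates $A_{i}$, and let $E$ be its residue field. Then the reduction of any extension of $\xi_{\Omega}$ has class $c_{E}$.
\end{lemma}

Notice that the valuation of $\Omega$ is not required to extend that of $K$.

\begin{proof}
Take $N$ and $D$ as in Proposition~\ref{prop:stable}, and $\cG$ as in Lemma~\ref{lem:gerbe}; we have a morphism $\cG \to X$. Set $G = \aut(N/K)$. Let $C_{i}$ be the integral closure of $A_{i}$ in $N$, let $\frn_{i} \subseteq C_{i}$ be the center of the valuation of $N$, and $B_{i} = (C_{i})_{\frn_{i}}$. The union of the $C_{i}$ is the integral closure of $\cO_{K}$ in $N$, and the union of the $B_{i}$ is $\cO_{N}$. So we can choose $i$ such that
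\begin{enumerate}[\upshape (i)]
\item the stabilizer of $\frn_{i}$ in $G$ is $D$;
\item the residue field of $B_{i}$ is the residue field $l$ of $N$;
\item the morphism $[\spec\cO_{N}/D] \to X$ factors through $[\spec B_{i}/D]$.
\end{enumerate}

Since $A_{i}$ is normal, $G$ acts transitively on the maximal ideals of $C_{i}$. Hence, given $\Omega$, there is a $K$-embedding $N \subseteq \overline{\Omega}$ for which the valuation ring of $\Omega_{1} = \Omega N$ dominates $B_{i}$. The group $G_{1} = \gal(\Omega_{1}/\Omega)$ preserves this valuation ring, so its image in $G$ lies in $D$, by (i). We obtain morphisms
\[
\spec\cO_{\Omega} = [\spec\cO_{\Omega_{1}}/G_{1}] \longrightarrow [\spec B_{i}/D] \longrightarrow X,
\]
whose composite is an extension of $\xi_{\Omega}$. Its reduction is in the image of $\cG(E)$, by (ii) and because the residue field of $\Omega_{1}$ is perfect.

Taking for $\Omega$ a complement of $K$ we see that $\cG(k\pf)$ is not empty. Let $c$ be the class of the image of one of its objects. By Lemma~\ref{lem:gerbe}, for every $\Omega$ the extension just constructed has a reduction of class $c_{E}$. The next lemma completes the proof.
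\end{proof}

\begin{lemma}\label{lem:unique}
Let $K$ be a henselian valued field with residue field $k$. Two extensions of the same object of $X(K)$ have $\rR$-equivalent reductions.
\end{lemma}

\begin{proof}
If $X$ is proper the two extensions are isomorphic. Otherwise we use the familiar argument for S-equivalence. The extensions have the same image in $M$, so we may assume that $X = [Z/\GL_{n}]$ over $\cO_{K}$. By the theory of elementary divisors, they are given by $z, z' \in Z(\cO_{K})$ with $z' = tz$, where $t$ is a $K$-point of the diagonal torus $T$.

Choose finitely many generators $f_{i}$ of the coordinate ring of $Z$ that are eigenfunctions, with characters $\chi_{i}$, so that $f_{i}(z') = \chi_{i}(t)f_{i}(z)$. There is a cocharacter $\lambda$ of $T$ such that each $\langle\chi_{i}, \lambda\rangle$ has the same sign as $v(\chi_{i}(t))$. Indeed, a finite system of homogeneous linear equations and strict inequalities over $\ZZ$ that has a solution in an ordered group has one in $\ZZ$.

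The reduction $\bar{z}$ satisfies $f_{i}(\bar{z}) = 0$ whenever $\langle\chi_{i}, \lambda\rangle < 0$, and $\bar{z}'$ satisfies $f_{i}(\bar{z}') = 0$ whenever $\langle\chi_{i}, \lambda\rangle > 0$. So $s \mapsto \lambda(s)\bar{z}$ and $s \mapsto \lambda(s)^{-1}\bar{z}'$ extend to morphisms $\AA^{1}_{k} \to Z$. Call $z_{0}$ and $z_{0}'$ their values at $0$. The characters $\chi$ with $v(\chi(t)) = 0$ form a direct summand of the character lattice, so there is $t_{0} \in T(k)$ such that $\chi(t_{0})$ is the residue of $\chi(t)$ for all of them. Then $z_{0}' = t_{0}z_{0}$, and $z_{0}$, $z'_{0}$ are isomorphic in $X(k)$.
\end{proof}

For $\xi \in X(K\pf)$ we define $\spe_{v}(\xi) \in X(k\pf)/\rR$ as the class of the reduction of an extension of $\xi$ over a complement of $K$. Lemma~\ref{lem:local}, applied to $K\pf$ with all the $A_{i}$ equal to its valuation ring, shows that this is independent of the choices and commutes with extensions of valued fields. Property (1) of the theorem is clear. The general case of Lemma~\ref{lem:local} now says that specialization is locally constant.

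\begin{corollary}\label{cor:constant}
Let $K$ and the $A_{i}$ be as in Lemma~\ref{lem:local}, and $\xi \in X(K\pf)$. There is an index $i$ such that $\spe_{v'}(\xi) = \spe_{v}(\xi)$ for every valuation $v'$ of $K$ that dominates $A_{i}$ and has residue field $k$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:local} to the integral closures of the $A_{i}$ in $K\pf$, taking for $\Omega$ complements for $v$ and for $v'$.
\end{proof}

\begin{lemma}\label{lem:composite}
Let $u$ be the composite of $v$ with a valuation $w$ of $k$. Let $x$ be an extension of $\xi \in X(K\pf)$ over a complement $\Omega$ of $(K, v)$, with reduction $x_{0} \in X(k\pf)$. Then $\spe_{u}(\xi) = \spe_{w}(x_{0})$.
\end{lemma}

\begin{proof}
Let $E$ be a complement of $(k\pf, w)$, and $y \in X(\cO_{E})$ an extension of $x_{0}$. Let $\Omega'$ be the unramified extension of $\Omega$ with residue field $E$. Then $\cO' = \cO_{\Omega'} \times_{E} \cO_{E}$ is a valuation ring of $\Omega'$ extending $u$, with the same residue field as $\cO_{E}$.

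Lift $y$ to a smooth affine chart $U$ of $X_{\cO'}$. This gives a lifting of $x_{E}$ to $U$, which extends to a lifting of $x_{\cO_{\Omega'}}$ because $\cO_{\Omega'}$ is henselian. The two liftings define a point of $U(\cO')$. Its image in $X(\cO')$ is an extension of $\xi$ with the same reduction as $y$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $k$ be a perfect field and $\eta \in X(k(t)\pf)$. The specializations of $\eta$ at all the rational points of $\PP^{1}_{k}$ coincide.
\end{lemma}

\begin{proof}
It is enough to compare the points $0$ and $1$. We apply Theorem~\ref{thm:valuative} to the perfect field $k(t)\pf$ and, in characteristic $p$, replace $t$ by $t^{1/p^{r}}$ with $r$ large. Then $\eta \in X(k(t))$, and for $i = 0, 1$ we have a smooth curve $C_{i}$ with a separable morphism to $\AA^{1}$, a point $c_{i} \in C_{i}(k)$ over $i$, and an extension $x_{i} \in X(\cO_{C_{i}, c_{i}})$ of $\eta$. The specialization at $i$ is the class of $x_{i}(c_{i})$.

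Choose a uniformizer $s$ at $c_{i}$ and write $t = f_{i}(s) \in k[[s]]$; the derivative $f_{i}'$ is not zero. Let $\phi \in k[s]$ be a polynomial such that $\phi(i + s) \equiv f_{i}(s)$ modulo a high power of $s$, for $i = 0, 1$. By Newton's lemma there is $\theta_{i} \in s + s^{2}k[[s]]$ with $f_{i}(\theta_{i}) = \phi(i + s)$. The series $\theta_{i}$ is algebraic over $k(s)$, so it lies in the henselization of $k[s]_{(s)}$. Substituting it for $s$ gives a local homomorphism $\cO_{C_{i}, c_{i}} \to \cO^{\mathrm{h}}_{\AA^{1}, i}$ that sends $t$ to $\phi$.

Thus $\phi^{*}\eta$ extends over the henselizations at $0$ and $1$, with reductions $x_{0}(c_{0})$ and $x_{1}(c_{1})$. These extensions are defined over \'etale neighborhoods with a single, rational, point over $i$. By \'etale descent they glue with $\phi^{*}\eta$ to a morphism $U \to X$, where $U \subseteq \AA^{1}$ is open and contains $0$ and $1$. So $x_{0}(c_{0})$ and $x_{1}(c_{1})$ are $\rR$-equivalent.
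\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
Uniqueness follows by passing to a complement. Once we know that $\spe_{v}$ respects $\rR$-equivalence, the last assertion is Lemma~\ref{lem:composite}.

So let $\eta\colon U \to X$ be a morphism, with $U \subseteq \PP^{1}_{K\pf}$ open and containing $0$ and $\infty$. We have to show that $\spe_{v}\eta(0) = \spe_{v}\eta(\infty)$. We may assume that $v$ is nontrivial. After replacing $K$ by a complement, $K$ and $k$ are perfect and $\Gamma = \Gamma_{K}$ is divisible.

A \emph{cut} $c$ is a partition $\Gamma = \Gamma^{-} \sqcup \Gamma^{+}$ with $\Gamma^{-} < \Gamma^{+}$; either part may be empty. Since $\Gamma$ is divisible, there is a unique ordering of the group $\Gamma \oplus \ZZ\tau$ extending that of $\Gamma$ with $\Gamma^{-} < \tau < \Gamma^{+}$. The formula
\[
v_{c}\Bigl(\sum_{j} a_{j}t^{j}\Bigr) = \min_{j}\bigl(v(a_{j}) + j\tau\bigr)
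\]
defines a valuation of $K(t)$ with residue field $k$. Let $s(c) \in X(k)/\rR$ be the specialization along $v_{c}$ of the generic fiber of $\eta$. The function $s$ has three properties.

(i) Call $+\infty$ the cut with $\Gamma^{+} = \emptyset$. Its valuation is the composite of the order of vanishing at $0$ with $v$, so $s(+\infty) = \spe_{v}\eta(0)$ by Lemma~\ref{lem:composite}. In the same way $s(-\infty) = \spe_{v}\eta(\infty)$.

(ii) Each $\gamma = v(a) \in \Gamma$ gives two cuts $\gamma^{-}$ and $\gamma^{+}$, immediately below and above it. Consider the Gauss valuation for which $t$ has value $\gamma$; its residue field is generated over $k$ by the class of $t/a$. The valuations of $\gamma^{-}$ and $\gamma^{+}$ are its composites with the orders of vanishing at $\infty$ and at $0$. By Lemmas~\ref{lem:composite} and~\ref{lem:line} we have $s(\gamma^{-}) = s(\gamma^{+})$. Call this class $s(\gamma)$.

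(iii) For every cut $c$ there are $\alpha \in \Gamma^{-}$ and $\beta \in \Gamma^{+}$ such that $s$ is constant on the cuts lying between $\alpha$ and $\beta$. If a part is empty, the corresponding bound is to be omitted.

To prove (iii), for $\alpha = v(a) \in \Gamma^{-}$ and $\beta = v(b) \in \Gamma^{+}$ let $A_{\alpha,\beta}$ be the localization of $\cO_{K}[t/a, b/t]$ at the ideal generated by $t/a$, $b/t$ and the maximal ideal of $\cO_{K}$. If a part is empty we omit the corresponding generator. This ring has residue field $k$. It is normal, since $\cO_{K}[t/a, b/t]$ is the intersection of $K[t, t^{-1}]$ with two Gauss valuation rings. It is dominated by $v_{c'}$ for every cut $c'$ between $\alpha$ and $\beta$. A nonconstant monomial with $v_{c} \geq 0$ lies in the maximal ideal of $A_{\alpha,\beta}$ when $\alpha$ and $\beta$ are close enough to $c$. Dividing the numerator and denominator of a rational function by the monomial of least value in the denominator, we see that the directed union of the $A_{\alpha,\beta}$ is the valuation ring of $v_{c}$. So (iii) follows from Corollary~\ref{cor:constant}.

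Now let $c$ be the cut whose lower part $\Gamma^{-}$ consists of those $\gamma$ such that $s(\delta) = s(-\infty)$ for all $\delta \leq \gamma$. By (iii) for the cut $-\infty$, this part is not empty. Take $\alpha$ and $\beta$ for $c$ as in (iii). Then $s(c) = s(\alpha^{+}) = s(-\infty)$. If $\Gamma^{+}$ were not empty, we would have $s(\gamma) = s(\gamma^{-}) = s(-\infty)$ for $\alpha < \gamma \leq \beta$, and so $\beta \in \Gamma^{-}$, which is absurd. Hence $c = +\infty$, and we conclude by (i).
\end{proof}

\section{The Lang--Nishimura theorem}

By a rational map of stacks we mean a morphism defined on a dense open substack.

\begin{theorem}\label{thm:LN}
Let $f\colon Y \dashrightarrow X$ be a rational map of algebraic stacks over $S$, with $Y$ integral and locally noetherian, and $X$ almost proper. Let $k$ be a perfect field over $S$.
\begin{enumerate}[\upshape (1)]
\item If $Y$ has a regular $k$-point, then $X(k) \neq \emptyset$.
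\item Suppose that $S = \spec k$ and that $Y$ is smooth. Then $f$ induces a map
\[
f_{*}\colon Y(k)/\rR \longrightarrow X(k)/\rR,
\]
which sends the class of $y$ to that of $f(y)$ when $f$ is defined at $y$.
\item Suppose in addition that $X$ is smooth and integral, and let $g\colon X \dashrightarrow X'$ be a rational map to an almost proper stack such that $g \circ f$ is defined. Then $(g \circ f)_{*} = g_{*} \circ f_{*}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:birational}
Let $X$ and $Y$ be smooth, integral, almost proper stacks over a perfect field $k$. An isomorphism between dense open substacks of $X$ and $Y$ induces a bijection $X(k)/\rR \simeq Y(k)/\rR$. \qed
\end{corollary}

Part (1) is false for imperfect fields, by \cite[Examples~4.2 and~4.3]{bv}.

Let $A$ be a regular local ring with fraction field $K$ and residue field $\kappa$. A regular system of parameters $t_{1}, \dots, t_{d}$ defines a valuation of $K$ with residue field $\kappa$: take the order of vanishing along $t_{1}$, then that along $t_{2}$ in $A/(t_{1})$, and so on.

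\begin{proposition}\label{prop:regular}
The specialization map of this valuation does not depend on the parameters. Call it $\spe_{A}\colon X(K\pf)/\rR \to X(\kappa\pf)/\rR$.
\begin{enumerate}[\upshape (1)]
\item If $\frp \subseteq A$ is a prime with $A/\frp$ regular, then $\spe_{A} = \spe_{A/\frp} \circ \spe_{A_{\frp}}$.
\item If $A \to B$ is a flat local homomorphism of regular local rings with regular closed fiber, then $\spe_{A}$ and $\spe_{B}$ commute with pullback.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\xi \in X(K\pf)$, and write $s(t_{1}, \dots, t_{d})$ for its specialization.

Assume first that $d = 2$; we show that $s(t_{1}, t_{2}) = s(t_{2}, t_{1})$. Suppose not, and blow up the closed point. The exceptional line has two rational points with parameters $(t_{1}/t_{2}, t_{2})$ and $(t_{2}/t_{1}, t_{1})$. We have $s(t_{1}/t_{2}, t_{2}) = s(t_{1}, t_{2})$ and $s(t_{2}/t_{1}, t_{1}) = s(t_{2}, t_{1})$, because the valuations are the same. We also have $s(t_{2}, t_{1}/t_{2}) = s(t_{1}, t_{2}/t_{1})$, by Lemmas~\ref{lem:composite} and~\ref{lem:line} applied to the exceptional line. So at one of the two points the two orderings of the parameters again give different classes.

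Iterating, we get an infinite sequence of quadratic transforms $A \subset A_{1} \subset A_{2} \subset \cdots$, all with residue field $\kappa$. Each is dominated by two valuations with residue field $\kappa$ along which $\xi$ has different specializations. The union of the $A_{i}$ is a valuation ring \cite[Lemma~12]{abhyankar}, and this contradicts Corollary~\ref{cor:constant}.

Now let $d \geq 2$. By induction and Theorem~\ref{thm:specialization}, the class $s(t_{1}, \dots, t_{d})$ depends only on $t_{1}$. If $t_{1}$ and $t_{1}'$ are linearly independent in $\frm_{A}/\frm_{A}^{2}$, they give the same class, by what we have just proved for $A_{(t_{1}, t_{1}')}$. If they are not, we compare both with a third parameter that is independent of them.

For (1), choose parameters that begin with generators of $\frp$. For (2), set $\frp = \frm_{A}B$. The parameters of $A$ are parameters of $B_{\frp}$, and the corresponding valuation of $B_{\frp}$ extends that of $A$. So $\spe_{B_{\frp}}(\xi)$ is the pullback of $\spe_{A}(\xi)$. It is represented by an object defined over $\kappa\pf$, and $B/\frp$ is a $\kappa$-algebra, so $\spe_{B/\frp}$ sends it to the pullback of the same object. We conclude by (1).
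\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LN}]
Let $y \in Y(E)$ be a regular point, with $E$ a perfect field. Lift it to a smooth chart $U \to Y$, and let $A$ be the local ring of $U$ at its image. Then $A$ is regular, and $f$ gives an object of $X$ over its fraction field. We define $f_{*}(y) \in X(E)/\rR$ as the pullback of $\spe_{A}(f)$. This proves (1).

Two charts with a lifting of $y$ are dominated by a third, so $f_{*}(y)$ does not depend on the chart, by Proposition~\ref{prop:regular}(2). It commutes with extensions of $E$, and it is the class of $f(y)$ if $f$ is defined at $y$.

From now on $Y$ is smooth over $k$. Let $V$ be a DVR containing $k$, with fraction field $F$ and residue field $\kappa$. We claim that for $y \in Y(V)$ we have
\begin{equation}\label{eq:commute}
\spe_{V}\bigl(f_{*}(y_{F\pf})\bigr) = f_{*}(y_{\kappa\pf}).
\end{equation}
We may assume that $V$ is henselian, and lift $y$ to a chart $U$. The scheme $U \times_{k} \spec V$ is regular. Its projection to $U$ is flat, and has regular fibers because $k$ is perfect. Let $B$ be its local ring at the closed point of the graph of $y$, and let $\frp \subseteq B$ be the ideal of the graph, so that $B/\frp = V$. By Proposition~\ref{prop:regular}(2) we have $\spe_{B_{\frp}}(f) = f_{*}(y_{F\pf})$ and $\spe_{B}(f) = f_{*}(y_{\kappa\pf})$. So \eqref{eq:commute} follows from Proposition~\ref{prop:regular}(1).

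Consider a morphism $y$ from an open subset of $\PP^{1}_{E}$ to $Y$, with $E$ a perfect extension of $k$. By \eqref{eq:commute}, the classes $f_{*}(y(a))$ at the rational points $a$ are specializations of a single class in $X(E(t)\pf)/\rR$. They coincide by Lemma~\ref{lem:line}. This proves (2), over every such $E$.

In the situation of (3), the map $g_{*}$ commutes with $\spe_{V}$ for every DVR $V$ containing $k$. Indeed, an object of $X(F\pf)$ is defined over a finite purely inseparable extension of $F$. By Theorem~\ref{thm:valuative} it extends over a DVR dominating $V$ with purely inseparable residue extension, and there we can apply \eqref{eq:commute} to $g$. By composition, $g_{*}$ commutes with $\spe_{A}$ for every regular local $k$-algebra $A$. At the generic point of a chart of $Y$, the map $g_{*}$ sends the class of $f$ to that of $g \circ f$. Hence $g_{*}\spe_{A}(f) = \spe_{A}(g \circ f)$, which is (3).
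\end{proof}

We obtain a wild version of the criterion of \cite[Corollary~4.4]{bv} for an object to be defined over its field of moduli.

\begin{corollary}\label{cor:moduli}
Let $X$ be a regular integral stack, almost proper over an integral noetherian scheme $M$, and suppose that the generic point of $M$ lifts to $X$. Let $\overline{M} \to M$ be proper and birational, with $\overline{M}$ regular and integral. For a perfect field $k$, the images of $X(k)$ and of $\overline{M}(k)$ in $M(k)$ are equal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:LN}(1) over $S = M$ to $\overline{M} \dashrightarrow X$ and to $X \dashrightarrow \overline{M}$.
\end{proof}

Suppose for instance that $X$ is Deligne--Mumford, with regular coarse moduli space $M$. A finite \'etale gerbe has the same objects over a field and over its perfect closure. So every residual gerbe of $X$ is neutral over its own residue field, even if this field is imperfect. What happens in the counterexamples of \cite{bv} is that this field is a nontrivial purely inseparable extension of the residue field of $M$.

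\section{Homogeneous spaces and torsors}

The following removes, for perfect residue fields, the hypotheses that the group be special and that the group be linearly reductive or the stabilizers have tame Weyl group, which appear in the corresponding statements of \cite[\S 1.1]{bis}. It applies in particular to affine homogeneous spaces, for which all invariant functions are constant.

\begin{corollary}
Let $\cO$ be a complete DVR with fraction field $K$ and perfect residue field $k$. Let $G$ be a reductive group scheme over $\cO$, acting on an affine $\cO$-scheme $V = \spec A$ of finite type. If $V$ has a $K$-point at which all the elements of $A^{G}$ take values in $\cO$, then $V(k) \neq \emptyset$.
\end{corollary}

\begin{proof}
The stack $[V/G]$ is almost proper over the noetherian scheme $\spec A^{G}$ \cite{alper}. By Theorem~\ref{thm:valuative} there are a DVR $\cO' \supseteq \cO$ with residue field $k$ and a generically trivial $G$-torsor over $\cO'$ with an equivariant morphism to $V$. By the Grothendieck--Serre conjecture for DVRs, due to Nisnevich and completed in \cite{guo}, this torsor is trivial. So $V(\cO') \neq \emptyset$.
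\end{proof}

Now let $G$ be a finite group. Its classifying stack is proper over $\ZZ$, and we write $\rH^{1}(k, G)/\rR$ for $\cB G(k)/\rR$. This set does not change when $k$ is replaced by $k\pf$. To see this, place the two points of a direct equivalence at $0$ and $\infty$, and use the topological invariance of the \'etale site.

\begin{theorem}\label{thm:galois}
For every finite group $G$ and every valued field $K$ with residue field $k$, there is a canonical map
\[
\rH^{1}(K, G)/\rR \longrightarrow \rH^{1}(k, G)/\rR
\]
that sends unramified torsors to their reductions. It is bijective if $K$ is henselian and has the same characteristic as $k$.
\end{theorem}

\begin{proof}
The map is given by Theorem~\ref{thm:specialization}. For the second statement we may assume that $K$, and hence $k$, is perfect. A maximal perfect subfield of $\cO_{K}$ maps isomorphically onto $k$: a transcendental residue can be lifted arbitrarily, and an algebraic one lifts by Hensel's lemma. Base change along the resulting embedding $k \subseteq K$ is a section of the specialization map, and we have to show that it is surjective.

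A $G$-torsor over $K$ is induced from a Galois extension $N/K$ with group $D \subseteq G$. By Hensel's lemma the residue field $l$ of $N$ embeds $D$-equivariantly in $N$. So the torsor is the image of a $K$-point of $\cG = [\spec l/D]$ under the natural morphism $\cG \to \cB G$. We saw in the proof of Lemma~\ref{lem:local} that $\cG$ has a $k$-point, and by Lemma~\ref{lem:gerbe} the two points are $\rR$-equivalent over $K$.
\end{proof}

Recall that a \emph{generic extension} for $G$ over an infinite field $F$ is a $G$-torsor over an open subset of $\AA^{n}_{F}$ such that every $G$-torsor over every field containing $F$ is one of its fibers. One exists whenever Noether's problem for $G$ over $F$ has a positive answer \cite{saltman}.

\begin{corollary}\label{cor:noether}
Let $G$ be a finite group with a generic extension over $F$, and let $k$ be the residue field of a valuation of $F$. Then every $G$-torsor over every field containing $k$ is $\rR$-equivalent to the trivial torsor. If $F = \QQ$, this holds over all fields.
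\end{corollary}

\begin{proof}
Two torsors over an extension of $F$ are joined by a line in $\AA^{n}$, so they are $\rR$-equivalent. Given $E \supseteq k$, choose a henselian valued extension $K$ of $F$ with residue field $E$. A torsor over $E$ lifts to $\cO_{K}$, and the lifting is $\rR$-equivalent over $K$ to the trivial torsor. Now apply Theorem~\ref{thm:galois}. The last assertion follows because every prime field is a residue field of $\QQ$.
\end{proof}

\end{document}
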